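\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage[hidelinks]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\Unif}{\mathrm{Unif}}
\newcommand{\Step}{\mathrm{Step}}
\newcommand{\cT}{\mathcal{T}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{All Symmetric Equilibria of the Multiplayer Colonel Blotto Game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the symmetric Nash equilibria of the continuous \emph{Colonel Blotto game} with $k\ge3$ players, equal budgets, and $n$ battlefields of arbitrary positive values. Earlier constructions required that no battlefield hold more than a $1/k$ share of the total value, and for $k\ge4$ they also required a partition of the battlefields into $k$ sets of equal value. We show that a symmetric equilibrium exists exactly when an explicit convex system in fewer than $k$ variables is feasible. In that case the equilibrium marginals are unique, we give a formula for them, and we couple them by an exact sampler that takes $O(n)$ expected time. The system is always feasible when the battlefields have equal values, or when none exceeds a $1/k$ share. Contrary to an earlier assertion, it can also be infeasible: three players contesting values $(3,2,1)$ have no symmetric equilibrium.
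\end{abstract}

\section{Introduction}

In the \emph{Colonel Blotto game}, which goes back to Borel \cite{borel}, players simultaneously divide fixed budgets among $n$ battlefields of values $v_1,\dots,v_n$. Each battlefield goes to its highest bidder, and tied bidders share it equally. Most of the theory concerns two players. Boix-Adser\`a, Edelman and Jayanti \cite{bej} formulated the game for $k$ players with equal budgets. Writing $V=\sum_jv_j$, their main theorem gives a symmetric equilibrium when $k=3$ and every $v_j\le V/3$. For larger $k$ they give one when the battlefields split into $k$ sets of value $V/k$.

Both results start from the \emph{General Lotto} relaxation, where budgets bind only on average, and couple its equilibrium bids so that they always sum to the budget. This leaves two problems. The first is to construct the coupling for general $k$. The second arises once some $v_j$ exceeds $V/k$. The Lotto bid on that battlefield then sometimes exceeds the entire budget, so no coupling can work. We call such a battlefield \emph{heavy}, and the others \emph{light}. Every game with fewer battlefields than players has a heavy battlefield.

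\subsection{Our Contributions}

We settle both problems for symmetric equilibria, for every $k\ge3$.

\begin{enumerate}
\item We give a necessary and sufficient condition on the values for a symmetric equilibrium to exist, and we determine all such equilibria (Theorem~\ref{thm:main}). Players go \emph{all-in} on each heavy battlefield $j$ with a probability $p_j>0$, and otherwise their bids follow shifted power laws. Given $\vec p$, Algorithm~\ref{alg:bid} samples an equilibrium bid exactly in $O(n)$ expected time.

\item When every $v_j\le V/k$ we have $\vec p=0$, so the sampler needs no preprocessing (Corollary~\ref{cor:light}). This covers all the instances in both continuous theorems of \cite{bej}. We also solve the game with equal values for all $n$ and $k$ (Corollary~\ref{cor:homog}), which \cite{bej} left open.

\item For all $k,n\ge3$, a nonempty open set of valuations has no symmetric equilibrium, nor even a symmetric $\eps$-equilibrium for small $\eps$ (Theorem~\ref{thm:none}). It is stated in \cite{bej}, citing Dasgupta and Maskin \cite{dm}, that symmetric equilibria always exist. That statement is therefore false. The constructions of \cite{bej} do not depend on it.
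\end{enumerate}

\subsection{Motivation}

Heavy battlefields are common in the usual applications of the game. If five parties compete for regions, a region is heavy once it has more than a fifth of the seats. If six firms race for four patents, some patent is heavy whatever the values are. These are the cases in which the Lotto relaxation recommends bids that nobody can afford, so they call for an analysis of the hard budget constraint itself.

\subsection{Proof overview}

Two deviations drive the classification. A player can go all-in on battlefield $j$. She can also go \emph{nearly} all-in, reserving a tiny bid for every other battlefield. The second option loses the ties on $j$, but wins outright each other battlefield that all opponents abandon. Comparing the two options places the all-in probabilities of any symmetric equilibrium in a convex set $K$.

Conversely, take the point of $K$ with the smallest coordinate sum. We use it to define marginals against which a bid below the full budget earns at most an affine function of its size, with the same slope on every battlefield. Away from the all-in outcomes, these marginals have decreasing densities, and their means add up to the budget. A convexity inequality rules out all other marginals.

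To couple the marginals, we write each as a random mixture of two uniform distributions and round the mixing weights until at most one is fractional. Grouping leaves four variables, which we couple by solving a three-variable problem twice.

\subsection{Qualitative discussion of theorems}

\begin{enumerate}
\item A battlefield receives all-in bids exactly when it is heavy.
\item With equal values there are three regimes. For $n\ge k$ nobody goes all-in. For $n$ below roughly $k/\ln k$ everybody does, so that play reduces to the Boolean game of \cite{bej} with budget one. In between, both kinds of bid occur.
\item Existence fails when a heavy battlefield is accompanied by one whose value is close to $V/k$. All-in bids on the first leave other battlefields empty, which makes it profitable to go nearly all-in on the second. Only all-in bids on the second could deter this, and those bids earn too little.
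\end{enumerate}

\subsection{Prior work}

\begin{table}[h]
\centering\small
\begin{tabular}{llll}\hline
 & Players & Values & Exact sampler\\\hline
Boix-Adser\`a et al.\ \cite{bej} & $3$ & $v_j\le V/3$ & $O(n)$\\
Boix-Adser\`a et al.\ \cite{bej} & any $k$ & $k$ sets of equal value & $O(n)$\\
Consequence of \cite{bej} and \cite{ww} & any $k$ & $v_j\le V/k$ & none given\\
\textbf{Theorem~\ref{thm:main}} & \textbf{any $k\ge3$} & \textbf{arbitrary (full classification)} & $O(n)$, given $\vec p$\\\hline
\end{tabular}
\caption{Symmetric equilibria of continuous multiplayer Blotto with equal budgets.}
\end{table}

The two-player game with equal budgets was solved by Gross and Wagner \cite{gw,gross}; see also \cite{laslier}. Roberson \cite{roberson} treated unequal budgets and equal values. Myerson \cite{myerson} found the symmetric equilibrium of multiplayer Lotto with equal values, and Liu et al.\ \cite{liu} studied multiplayer Lotto with unequal budgets. Jayanti \cite{jayanti} extended the equal-partition construction of \cite{bej} to measure spaces. Hulko and Whitmeyer \cite{hw} found an atom at the cap in a one-dimensional contest with bounded bids and a mean constraint, which resembles our all-in atom. Recent complexity results for multiplayer Blotto \cite{bg2,pk} concern discrete bids.

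Wang and Wang \cite{ww} characterized when distributions with monotone densities can be coupled to have a constant sum. The \emph{existence} of the couplings we need follows from their theorem. In particular, existence of an equilibrium without heavy battlefields follows from \cite{ww} and \cite{bej}, and we do not claim it as new. Perchet, Rigollet and Le Gouic \cite{prg} applied \cite{ww} to two-player Blotto and gave an approximate sampler.

Bichler and Ghosh \cite{bg} recently made the two-player sampler exact and linear-time. Their marginals are uniform apart from an atom at zero. The rounding and grouping steps of our sampler are those of their reduction, which builds on \cite{prg}. They also give an explicit three-variable coupling in the setting of our Lemma~\ref{lem:three}, for which we include our own proof. What we add to these tools is Claim~\ref{claim:split} and Lemma~\ref{lem:merge}, which allow power-law marginals.

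Bichler and Ghosh also point out that the hypotheses of the existence theorems cited in \cite{bej,prg} can fail. Theorem~\ref{thm:none} shows that, for symmetric equilibria with $k\ge3$, the conclusion fails too. The classical example of nonexistence caused by ties is due to Sion and Wolfe \cite{sw}.

\subsection{Organization of paper}

Section~\ref{sec:eq} states and proves the classification, using a coupling that is constructed in Section~\ref{sec:couple}. Section~\ref{sec:remarks} lists open problems. The appendix analyzes a one-dimensional subroutine.

\section{Colonel Blotto equilibria}\label{sec:eq}

\begin{definition}
The game has $k\ge3$ players and values $v_1,\dots,v_n>0$ with sum $V$.\footnote{Battlefields of value zero, which \cite{bej} allows, can be added to any of our equilibria by bidding zero on them.} Each player chooses $x\in\R^n_{\ge0}$ with $\sum_jx_j\le1$. The value $v_j$ is divided equally among the players whose $j$th coordinate is largest.

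For a mixed strategy $\sigma$, let $u_\sigma(x)$ be the expected payoff of $x$ against $k-1$ independent draws from $\sigma$. By symmetry, $\E_{x\sim\sigma}u_\sigma(x)=V/k$. We call $\sigma$ a \emph{symmetric $\eps$-equilibrium} if $u_\sigma(x)\le V/k+\eps$ for every feasible $x$, and a \emph{symmetric equilibrium} if this holds with $\eps=0$.
\end{definition}

The all-in bid on battlefield $j$ is the unit vector $e_j$. For $\vec p\in\R^n_{\ge0}$ write $P=\sum_jp_j$, and define
\[
y_j(\vec p)=\sum_{l\ne j}v_l(P-p_l)^{k-1},\qquad
\mu(t)=\sum_{i=0}^{k-1}(1-t)^i,\qquad
\kappa(t)=\mu(t)-(1-t)^{k-1}.
\]
Note that $t\mu(t)=1-(1-t)^k$, and that $\kappa$ strictly decreases on $[0,1]$ from $\kappa(0)=k-1$.

\begin{definition}
A vector $\vec p\ge0$ with $P\le1$ is \emph{admissible} if
\begin{align}
v_j\mu(p_j)+y_j(\vec p)&=V &&\text{for all $j$ with }p_j>0,\tag{A}\label{eq:A}\\
v_j(1-p_j)^{k-1}+y_j(\vec p)&\le V/k &&\text{for all }j.\tag{B}\label{eq:B}
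\end{align}
Let $K$ be the set of vectors $\vec p\ge0$ with $P\le1$ such that
\begin{align*}
&p_j=0\quad\text{and}\quad v_j+y_j(\vec p)\le V/k &&\text{for light }j,\\
&v_j\kappa(p_j)\ge(k-1)V/k\quad\text{and}\quad v_j\mu(p_j)+y_j(\vec p)\le V &&\text{for heavy }j.
\end{align*}
\end{definition}

The set $K$ is compact and convex, because $\mu$ and the $y_j$ are convex and the constraint involving $\kappa$ is an upper bound on $p_j$. At most $k-1$ battlefields are heavy, so $K$ has at most $k-1$ free coordinates.

Running times count arithmetic operations, comparisons, real powers and draws from $\Unif[0,1]$ at unit cost. The implied constants do not depend on $k$ or on the values.

\begin{theorem}\label{thm:main}
The following are equivalent.
\begin{enumerate}
\item[(i)] The game has a symmetric equilibrium.
\item[(ii)] The game has a symmetric $\eps$-equilibrium for every $\eps>0$.
\item[(iii)] The set $K$ is nonempty.
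\item[(iv)] An admissible vector exists.
\end{enumerate}
Suppose they hold. Then the admissible vector $\vec p$ is unique, it is the unique minimizer of $P$ over $K$, and $p_j>0$ exactly when $j$ is heavy. Put $c_j=v_j(P-p_j)^{k-1}$ and $\lambda=V/k-\sum_jc_j$. A mixed strategy is a symmetric equilibrium if and only if, for every $j$, its bid on battlefield $j$ has CDF
\begin{equation}\label{eq:F}
F_j(x)=\min\left\{1-p_j,\ \Big(\frac{c_j+\lambda x}{v_j}\Big)^{1/(k-1)}\right\}\quad(0\le x<1),\qquad F_j(1)=1.
\end{equation}
Given $\vec p$, Algorithm~\ref{alg:bid} samples such a strategy in $O(n)$ expected time.
\end{theorem}

If no battlefield is heavy, then $\vec p=0$ is admissible and $\lambda=V/k$. This gives the direct extension of the theorems of \cite{bej}.

\begin{corollary}\label{cor:light}
If $v_j\le V/k$ for all $j$, then Algorithm~\ref{alg:bid} with $\vec p=0$ samples a symmetric equilibrium in $O(n)$ expected time. Every symmetric equilibrium has marginals $\frac{kv_j}{V}\cdot\mathrm{Beta}(\frac1{k-1},1)$.
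\end{corollary}

In two further cases the criterion reduces to one polynomial equation.

\begin{corollary}\label{cor:homog}
If all values are equal, a symmetric equilibrium exists. For $n\ge k$ we have $\vec p=0$. For $n<k$ every $p_j$ is the smallest positive root $t$ of
\[
1-(1-t)^k+(n-1)^kt^k=nt,
\]
and $P=1$ if and only if $k(1-1/n)^{k-1}\le1$.
\end{corollary}

\begin{corollary}\label{cor:one}
Suppose $v_1>V/k\ge v_2\ge\dots\ge v_n$, with $n\ge2$. Let $t$ be the smallest positive root of $v_1(1-(1-t)^k)+(V-v_1)t^k=Vt$. A symmetric equilibrium exists if and only if
\[
v_2+(V-v_1-v_2)t^{k-1}\le V/k,
\]
and then $\vec p=te_1$. For $k=3$ we have $t=\min\{1,3v_1/V-1\}$.
\end{corollary}

\begin{theorem}\label{thm:none}
Let $k,n\ge3$. If $v_1>V/k$ and $v_2=V/k$, then for some $\eps>0$ there is no symmetric $\eps$-equilibrium. The valuations with no symmetric equilibrium form a nonempty open subset of $\R^n_{>0}$.
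\end{theorem}

\subsection{Necessary conditions for Colonel Blotto equilibrium}

Given a strategy $\sigma$, let $p_j=\sigma(\{e_j\})$, let $\zeta_l$ be the probability of bidding zero on battlefield $l$, and put $\tilde y_j=\sum_{l\ne j}v_l\zeta_l^{k-1}$. An all-in bid is zero on every other battlefield, so $\zeta_l\ge P-p_l$ and $\tilde y_j\ge y_j(\vec p)$.

A player who bids $e_j$ shares battlefield $j$ with a $\mathrm{Binomial}(k-1,p_j)$ number of opponents. Her expected share is $\int_0^1(1-p_j\tau)^{k-1}d\tau=\mu(p_j)/k$. On any other battlefield she gets a $1/k$ share if all opponents bid zero, and nothing otherwise. Hence
\begin{equation}\label{eq:allin}
u_\sigma(e_j)=\frac{v_j\mu(p_j)+\tilde y_j}{k}.
\end{equation}

\begin{lemma}\label{lem:nec}
If symmetric $\eps$-equilibria exist for all $\eps>0$, then $K\ne\emptyset$.
\end{lemma}

\begin{proof}
Let $\sigma$ be a symmetric $\eps$-equilibrium. The deviation $e_j$ gives
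\begin{equation}\label{eq:n1}
v_j\mu(p_j)+\tilde y_j\le V+k\eps.
\end{equation}
Next consider bidding $1-n\eta$ on battlefield $j$ and $\eta>0$ on each of the others. Letting $\eta\to0$ gives
\begin{equation}\label{eq:n2}
v_j(1-p_j)^{k-1}+\tilde y_j\le V/k+\eps.
\end{equation}
Finally, the function $V/k+\eps-u_\sigma$ is nonnegative and has mean $\eps$ under $\sigma$. Therefore
\begin{equation}\label{eq:n3}
p_j\big(V+k\eps-v_j\mu(p_j)-\tilde y_j\big)\le k\eps.
\end{equation}

Let $\eps\to0$ along a sequence on which all the $p_j$ and $\tilde y_j$ converge. The limits satisfy $P\le1$, $\tilde y_j\ge y_j(\vec p)$, and \eqref{eq:n1}--\eqref{eq:n3} with $\eps=0$. If $p_j>0$, then \eqref{eq:n3} forces equality in \eqref{eq:n1}, and subtracting \eqref{eq:n2} gives
\[
v_j\kappa(p_j)\ge(k-1)V/k.
\]
As $\kappa(p_j)<k-1$, such a $j$ is heavy. For heavy $j$ with $p_j=0$ the same inequality holds trivially. The remaining constraints of $K$ follow from \eqref{eq:n1}, \eqref{eq:n2} and $y_j(\vec p)\le\tilde y_j$.
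\end{proof}

\begin{lemma}\label{lem:min}
Every minimizer of $P$ over $K$ is admissible, and it is positive exactly on the heavy battlefields.
\end{lemma}

\begin{proof}
Let $\vec p$ be a minimizer and let $j$ be heavy. Since $v_j\mu(0)=kv_j>V$, we have $p_j>0$. Suppose that $v_j\mu(p_j)+y_j(\vec p)<V$. Lowering $p_j$ slightly preserves this inequality. It preserves all the other constraints too, since it raises $\kappa(p_j)$ and does not raise any $y_l$. This contradicts minimality, so \eqref{eq:A} holds for $j$. Subtracting $v_j\kappa(p_j)\ge(k-1)V/k$ from \eqref{eq:A} gives \eqref{eq:B}. For light $j$ we have $p_j=0$, and \eqref{eq:B} is a constraint of $K$.
\end{proof}

\subsection{Sufficient conditions for Colonel Blotto equilibrium}

Fix an admissible $\vec p$. Write $q_j=P-p_j$ and $C=\sum_jc_j$, so that $c_j=v_jq_j^{k-1}$ and $y_j(\vec p)=C-c_j$. Condition \eqref{eq:B} becomes
\begin{equation}\label{eq:range}
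v_j(1-p_j)^{k-1}-c_j\le\lambda.
\end{equation}
Since $1-p_j\ge q_j$, this shows that $\lambda\ge0$, and that $\lambda>0$ if $P<1$. It also shows that the distribution \eqref{eq:F} has mass $p_j$ at $1$. Its mass at $0$ is $q_j$.

\begin{lemma}\label{lem:suff}
Every mixed strategy $\sigma$ with marginals \eqref{eq:F} is a symmetric equilibrium.
\end{lemma}

\begin{proof}
A bid $x_j<1$ earns at most $v_jF_j(x_j)^{k-1}\le c_j+\lambda x_j$ on battlefield $j$. So a feasible $x$ whose coordinates are all below $1$ earns at most $C+\lambda=V/k$.

The other feasible bids are the $e_j$. For $\sigma$ we have $\tilde y_j=y_j(\vec p)$. If $p_j>0$, then $u_\sigma(e_j)=V/k$ by \eqref{eq:allin} and \eqref{eq:A}. If $p_j=0$, then $u_\sigma(e_j)=v_j+y_j(\vec p)/k\le V/k$ by \eqref{eq:B}.
\end{proof}

To realize these marginals we use the following proposition, proved in Section~\ref{sec:couple}.

\begin{proposition}\label{prop:couple}
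Let $\alpha=1/(k-1)$. For $j\in[n]$, let $f_j$ be the probability density proportional to $(\gamma_j+x)^{\alpha-1}$ on $(0,b_j]$, where $\gamma_j\ge0$ and $0<b_j\le1$. Suppose the means of $f_1,\dots,f_n$ sum to $1$. Then \texttt{Couple} returns, in $O(n)$ expected time, a vector $X$ with $X_j\sim f_j$ for all $j$ and $\sum_jX_j=1$ almost surely.
\end{proposition}

\begin{algorithm}[H]
\DontPrintSemicolon
\caption{\texttt{EquilibriumBid}: the strategy of Theorem~\ref{thm:main}}\label{alg:bid}
\KwIn{$k$, the values $\vec v$, and an admissible vector $\vec p$.}
\KwOut{a feasible bid vector with marginals \eqref{eq:F}.}
Draw $J\in\{0,1,\dots,n\}$ with probabilities $(1-P,p_1,\dots,p_n)$.\;
\lIf{$J\ne0$}{\Return $e_J$}
$\gamma_j\gets c_j/\lambda$ and $b_j\gets(v_j(1-p_j)^{k-1}-c_j)/\lambda$ for all $j$.\;
\Return $\texttt{Couple}(\vec\gamma,\vec b)$\;
\end{algorithm}

\begin{lemma}\label{lem:alg}
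Algorithm~\ref{alg:bid} is correct and takes $O(n)$ expected time.
\end{lemma}

\begin{proof}
\textit{Correctness}: If $P=1$, the bid on battlefield $j$ is $\mathrm{Bernoulli}(p_j)$, which agrees with \eqref{eq:F}. Suppose $P<1$. Then $0<b_j\le1$ by \eqref{eq:range}, and $f_j$ is the density of
\[
X_j=\frac{v_jQ_j^{k-1}-c_j}{\lambda},\qquad Q_j\sim\Unif[q_j,1-p_j].
\]
We check that the means sum to $1$. Multiplying \eqref{eq:A} by $p_j$ gives
\[
v_j\big(1-(1-p_j)^k\big)+p_j(C-c_j)=p_jV,
\]
which also holds when $p_j=0$. Sum over $j$, using $\sum_jp_j(C-c_j)=\sum_jq_jc_j=\sum_jv_jq_j^k$. The result is $\sum_jv_j\big((1-p_j)^k-q_j^k\big)=(1-P)V$. The range of each $Q_j$ has length $1-P$, so
\[
\lambda\sum_j\E X_j=\sum_jv_j\frac{(1-p_j)^k-q_j^k}{k(1-P)}-C=\frac Vk-C=\lambda.
\]
Thus Proposition~\ref{prop:couple} applies, and the output is feasible. For $0\le x<1$, the output bids at most $x$ on battlefield $j$ with probability $q_j+(1-P)\Pr[X_j\le x]=F_j(x)$.

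\textit{Running time}: The first three lines take $O(n)$ time, and \texttt{Couple} takes $O(n)$ expected time.
\end{proof}

\subsection{Uniqueness of the marginals}

For distributions $F,G$ on $[0,1]$, let $W(G,F)$ be the expected share of a battlefield won by a bid drawn from $G$ against $k-1$ independent bids drawn from $F$. The next inequality is a strict form of the monotonicity that defines stable population games \cite{hs}.

\begin{lemma}\label{lem:mono}
We have $W(G,F)+W(F,G)\ge2/k$, with equality only if $F=G$.
\end{lemma}

\begin{proof}
We first remove ties. Identify distributions with their CDFs and let $H=(F+G)/2$. Replace each bid $x$ by $H(x-)+\tau(H(x)-H(x-))$, using a fresh $\tau\sim\Unif[0,1]$ for each player. This is the usual distributional transform. It sends $H$ to $\Unif[0,1]$, and the quantile function of $H$ recovers $x$ almost surely. Let $\tilde F,\tilde G$ be the images of $F,G$. Their average is the uniform CDF, so both are Lipschitz, and $\tilde F=\tilde G$ implies $F=G$. The transform preserves strict comparisons almost surely and breaks ties uniformly, so it does not change $W$. Integrating by parts,
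\[
W(G,F)=\int\tilde F^{k-1}d\tilde G,\qquad
W(F,G)=\int\tilde G^{k-1}d\tilde F=1-(k-1)\int\tilde F\tilde G^{k-2}d\tilde G.
\]
Since $\int\tilde G^{k-1}d\tilde G=1/k$, we obtain
\[
W(G,F)+W(F,G)-\frac2k=\int\Big[\tilde F^{k-1}-\tilde G^{k-1}-(k-1)\tilde G^{k-2}(\tilde F-\tilde G)\Big]d\tilde G.
\]
The function $t^{k-1}$ is strictly convex on $[0,1]$, so the integrand is nonnegative and vanishes only where $\tilde F=\tilde G$. In the case of equality, $\tilde F=\tilde G$ holds $d\tilde G$-almost everywhere, and by symmetry also $d\tilde F$-almost everywhere. It therefore holds Lebesgue-almost everywhere, and by continuity everywhere.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Clearly (i) implies (ii). Lemma~\ref{lem:nec} shows that (ii) implies (iii), and Lemma~\ref{lem:min} that (iii) implies (iv). Lemmas~\ref{lem:suff} and~\ref{lem:alg} show that (iv) implies (i), and they provide the sampler.

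Consider two symmetric equilibria, with marginals $(F_j)$ and $(G_j)$. Neither is a profitable deviation from the other, so
\[
\sum_jv_j\big(W(G_j,F_j)+W(F_j,G_j)\big)\le2V/k.
\]
Lemma~\ref{lem:mono} forces $F_j=G_j$ for all $j$. Together with Lemma~\ref{lem:suff}, this shows that the symmetric equilibria are exactly the strategies with marginals \eqref{eq:F}. Every admissible vector lists the masses of these marginals at $1$, so there is only one. The remaining assertions follow from Lemma~\ref{lem:min}.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:homog} and~\ref{cor:one}]
Corollary~\ref{cor:light} covers equal values with $n\ge k$. In all other cases there are $h\ge1$ heavy battlefields with a common value $w$. Let $R=V-hw$, and let $\vec p(s)$ equal $s$ on the heavy battlefields and $0$ on the light ones. Define
\[
\Phi(s)=hw\big(1-(1-s)^k+(h-1)^ks^k\big)+Rh^ks^k-hVs.
\]
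For heavy $j$ we have $y_j=(h-1)w((h-1)s)^{k-1}+R(hs)^{k-1}$ at $\vec p(s)$. Hence
\[
\Phi(s)=hs\big(w\mu(s)+y_j-V\big),\qquad
\Phi'(s)=hk\big(w(1-s)^{k-1}+y_j-V/k\big).
\]
Now $\Phi(0)=\Phi(1/h)=0$ and $\Phi'(0)>0$. So the smallest positive root $t$ lies in $(0,1/h]$ and satisfies $\Phi'(t)\le0$. This means that $\vec p(t)$ satisfies \eqref{eq:A} and \eqref{eq:B} on the heavy battlefields. It is admissible exactly when \eqref{eq:B} also holds on the light ones.

Conversely, suppose an admissible vector exists. Being unique, it is invariant under permutations of the heavy battlefields. It therefore equals $\vec p(s)$ for a root $s\ge t$ of $\Phi$. For light $j$ the left side of \eqref{eq:B} is nondecreasing in $s$, so \eqref{eq:B} holds at $\vec p(t)$ too.

For Corollary~\ref{cor:homog}, take $h=n$. There is no light battlefield, so $\vec p(t)$ is admissible. The vector $\vec p(1/n)$ always satisfies \eqref{eq:A}, and it satisfies \eqref{eq:B} exactly when $k(1-1/n)^{k-1}\le1$.

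For Corollary~\ref{cor:one}, take $h=1$. For light $j$, condition \eqref{eq:B} reads $v_j+(V-v_1-v_j)t^{k-1}\le V/k$, which is strongest at $j=2$. When $k=3$ we have $\Phi(s)=s(1-s)(3v_1-V-Vs)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:none}]
An admissible vector would have $p_1>0$ and $p_2=0$. Condition \eqref{eq:B} for $j=2$ would then give $y_2(\vec p)\le0$. But $y_2(\vec p)\ge v_3p_1^{k-1}>0$. So condition (ii) of Theorem~\ref{thm:main} fails. Such valuations exist for all $k,n\ge3$, since $2/k<1$.

Writing \eqref{eq:A} as $p_j(v_j\mu(p_j)+y_j(\vec p)-V)=0$ shows that admissibility is a closed condition on the pair $(\vec v,\vec p)$. As $\vec p$ ranges over a compact set, the valuations that have an admissible vector form a closed subset of $\R^n_{>0}$.
\end{proof}

\begin{remark}[A direct check]
Suppose $\sigma$ were a symmetric equilibrium for $k=3$ and $\vec v=(3,2,1)$, with payoff $2$. By \eqref{eq:n2} for $j=1$ we have $p_1>0$, so $\tilde y_2\ge p_1^2>0$. By \eqref{eq:n2} for $j=2$ we have $\tilde y_2\le2-2(1-p_2)^2$, so $p_2>0$. But then \eqref{eq:allin} gives $u_\sigma(e_2)\le2-2p_2/3<2$, which is impossible for a bid played with positive probability.
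\end{remark}

\section{Couplings for arbitrary numbers of players (Proposition~\ref{prop:couple})}\label{sec:couple}

We read $\Unif[a,a]$ as a point mass. The \emph{width} of a distribution is twice its mean, so $\Unif[0,a]$ has width $a$, and the widths of $f_1,\dots,f_n$ sum to $2$.

\begin{definition}
A \emph{two-step law} is a distribution
\[
\Step(z,z',\theta)=(1-\theta)\Unif[0,z]+\theta\Unif[0,z'],\qquad 0<z\le z'\le1,\quad0\le\theta\le1.
\]
It is \emph{proper} if $z<z'$ and $0<\theta<1$. Otherwise it is uniform, and we write it with $z=z'$.
\end{definition}

The first step replaces each marginal by a two-step law. Its proof is in Appendix~\ref{app:split}.

\begin{claim}\label{claim:split}
Let $f$ be one of the densities in Proposition~\ref{prop:couple}. In $O(1)$ expected time, the procedure \texttt{Split} draws a random two-step law that always has the same width as $f$, and whose average over the draw has density $f$.
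\end{claim}

\subsection{Coupling three variables}

\begin{definition}
A \emph{box} is a triple $(\Unif(I_1),\Unif(I_2),\Unif(I_3))$, where the midpoints of the intervals $I_i$ sum to $1$ and each length $|I_i|$ is at most the sum of the other two. Mixtures of triples are taken coordinatewise, with the same weights in each coordinate.
\end{definition}

Boxes are coupled by projecting a sphere, as in \cite{gw,bej}.

\begin{lemma}\label{lem:box}
A mixture of $O(1)$ boxes has a coupling with sum $1$ that can be sampled in $O(1)$ expected time. If its first marginal has a density, the same holds for sampling this coupling conditionally on its first coordinate.
\end{lemma}

\begin{proof}
For one box, choose $w_1,w_2,w_3\in\R^3$ with $\sum_iw_i=0$ and $\|w_i\|=|I_i|/2$, with $w_1$ along the first axis. The triangle inequalities make this possible. Let $U$ be uniform on the unit sphere, and output $\mathrm{mid}(I_i)+w_i\cdot U$ for $i=1,2,3$. These sum to $1$. By Archimedes' theorem $w_i\cdot U\sim\Unif[-\|w_i\|,\|w_i\|]$, so the marginals are right. For a mixture, first choose a box according to the weights.

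If the first marginal has a density, then $|I_1|>0$ in every box of positive weight. To condition on the first coordinate being $x$, choose a box with probability proportional to its weight times the density of $\Unif(I_1)$ at $x$. Then $x$ determines $U_1$, and $(U_2,U_3)$ is uniform on a circle.
\end{proof}

\begin{lemma}\label{lem:three}
Let $a_1,a_2\in[0,1]$, and let $\Step(z,a_3,\theta)$ have width $2-a_1-a_2$. Then the triple
\[
\big(\Unif[0,a_1],\ \Unif[0,a_2],\ \Step(z,a_3,\theta)\big)
\]
is a mixture of at most nine boxes, which can be computed with their weights in $O(1)$ time.
\end{lemma}

\begin{proof}
If the third law is uniform, the triple is itself a box, since its three lengths are at most $1$ and sum to $2$. Otherwise $\delta=a_1+a_2+a_3-2$ is positive. Put $g_i=1-a_i$. Below, $(i,j,l)$ is any ordering of $\{1,2,3\}$, so that $a_i-\delta=g_j+g_l$.

A \emph{state} is a pair $(i,s)$ with $0\le s\le g_j+g_l$. Let $\cT(i,s)$ be the triple whose $j$th and $l$th laws are $\Unif[0,a_j]$ and $\Unif[0,a_l]$, and whose $i$th law is
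\[
\frac{\delta}{a_i-s}\Unif[0,s]+\Big(1-\frac{\delta}{a_i-s}\Big)\Unif[0,a_i].
\]
Comparing widths shows that the given triple is $\cT(3,z)$.

\textit{One move}: Given a state $(i,s)$, put $d=g_j+g_l-s$, so that $a_i-s=\delta+d$. Choose
\begin{equation}\label{eq:move}
s_j\in[0,g_l],\qquad s_l\in[0,g_j],\qquad s_j+s_l=d.
\end{equation}
Then $(j,s_j)$ and $(l,s_l)$ are states. Let $B$ be the triple of uniform laws on $I_i=[0,s]$, $I_j=[s_j,a_j]$ and $I_l=[s_l,a_l]$. The six endpoints sum to $2$, and the three lengths sum to $2(1-d)$. Each length is at most $1-d$, because $s+d=a_i-\delta\le1$, $s_l\le g_j$ and $s_j\le g_l$. Thus $B$ is a box. We claim that
\begin{equation}\label{eq:rec}
\cT(i,s)=\frac{\delta B+s_j\cT(j,s_j)+s_l\cT(l,s_l)}{\delta+d}.
\end{equation}
In coordinate $i$ this is the definition of $\cT(i,s)$. In coordinate $j$, use
\[
\delta\,\Unif[s_j,a_j]+\frac{\delta s_j}{a_j-s_j}\Unif[0,s_j]=\frac{\delta a_j}{a_j-s_j}\Unif[0,a_j].
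\]
The numerator of \eqref{eq:rec} in that coordinate is then $(\delta+s_j+s_l)\Unif[0,a_j]$, as required. Coordinate $l$ is symmetric.

\textit{Finitely many states suffice}: Write $(i,s;l)$ for a state $(i,s)$ labeled by an index $l\ne i$ with $s\le g_l$. At such a state choose $s_j=g_l-s$ and $s_l=g_j$, which satisfies \eqref{eq:move}. The two successors can be labeled $(j,g_l-s;l)$ and $(l,g_j;j)$. If $s=g_l$, the first successor has weight zero in \eqref{eq:rec} and is discarded. So every state reachable from $(i,s;l)$ is among
\[
(i,s;l),\qquad(j,g_l-s;l),\qquad\text{and the six states }(i',g_{l'};l')\text{ with }i'\ne l'.
\]
If $z\le g_1$, we start at $(3,z;1)$. Otherwise we first move from $(3,z)$ with $s_1=g_1+g_2-z<g_2$ and $s_2=0$, which leads to $(1,s_1;2)$. In either case at most nine states occur.

Read \eqref{eq:rec} as a Markov chain on these states. At each step it stops and outputs the current box with probability $\delta/(\delta+d)\ge\delta>0$. Iterating \eqref{eq:rec} expresses $\cT(3,z)$ as the mixture of these boxes, weighted by the probabilities of stopping at them. The weights are obtained from a nonsingular linear system of size at most nine.
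\end{proof}

\subsection{Merging two variables}

The next lemma couples a two-step variable with a uniform variable so that their sum is again a two-step variable.

\begin{lemma}\label{lem:merge}
Let $S=\Step(z,z',\theta)$ have width $m$, and let $0\le L\le1-m$. In $O(1)$ time one can compute a two-step law $S'$ of width $m+L$, and at most ten weighted boxes whose mixture is
\[
\big(\text{the law of }1-T\text{ for }T\sim S',\ \ \Unif[0,L],\ \ S\big).
\]
\end{lemma}

\begin{proof}
For $s\le1-L$, let $B_s$ be the box with intervals $[1-s-L,1]$, $[0,L]$ and $[0,s]$. If $z'+L\le1$, take the mixture $(1-\theta)B_z+\theta B_{z'}$ and $S'=\Step(z+L,z'+L,\theta)$.

Otherwise $m\le1-L<z'$, so $S$ is proper and $z<m$. Put $\theta^*=(1-L-z)/(z'-z)\in[\theta,1)$ and $\rho=\theta/\theta^*$. Then
\[
S=(1-\rho)\Unif[0,z]+\rho\,\Step(z,z',\theta^*),
\]
and the last law has width $1-L$. By Lemma~\ref{lem:three}, the triple $(\Unif[0,1],\Unif[0,L],\Step(z,z',\theta^*))$ is a mixture of at most nine boxes. Give this mixture weight $\rho$ and give $B_z$ weight $1-\rho$. This works with $S'=\Step(z+L,1,\rho)$, whose width is $(1-\rho)(z+L)+\rho=m+L$.
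\end{proof}

\subsection{Proof of Proposition~\ref{prop:couple} (\texttt{Couple} correctness)}

\begin{algorithm}[H]
\DontPrintSemicolon
\caption{\texttt{Couple}: the coupling of Proposition~\ref{prop:couple}}\label{alg:couple}
\KwIn{the parameters $\vec\gamma,\vec b$ of $f_1,\dots,f_n$.}
\KwOut{a vector $X$ with $X_j\sim f_j$ and $\sum_jX_j=1$.}
$\Step(z_j,z_j',\theta_j)\gets\texttt{Split}(f_j)$ for all $j$.\;
While two laws $i\ne j$ are proper, let $[t^-,t^+]$ be the set of $t$ for which $\big(\theta_i+\frac{t}{z_i'-z_i},\ \theta_j-\frac{t}{z_j'-z_j}\big)\in[0,1]^2$. Replace $(\theta_i,\theta_j)$ by this point at $t=t^+$ with probability $\frac{-t^-}{t^+-t^-}$, and at $t=t^-$ otherwise.\label{ln:round}\;
Let $j^*$ index the remaining proper law, or any law if none is proper. Call this law $S$, and write the others as $\Unif[0,\ell_j]$.\;
List the indices other than $j^*$. Let $J_1$ be the longest prefix with $\sum\ell_j<1$, let $J_2$ consist of the next index, and let $J_3$ be the rest. Put $L_i=\sum_{j\in J_i}\ell_j$.\label{ln:group}\;
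Apply Lemma~\ref{lem:merge} to $S$ and $L_3$, obtaining $S'$ and a mixture $\mathcal M$ of boxes.\;
Sample $(Y_1,Y_2,T)$ with marginals $(\Unif[0,L_1],\Unif[0,L_2],S')$ and sum $1$.\label{ln:outer}\;
Sample $(1-T,Y_3,X_{j^*})$ from the coupling of $\mathcal M$, conditionally on its first coordinate.\label{ln:inner}\;
\Return $X$, where $X_j=\ell_jY_i/L_i$ for $j\in J_i$.\;
\end{algorithm}

\begin{proof}[Proof of Proposition~\ref{prop:couple}]
\textit{Correctness}: By Claim~\ref{claim:split}, the widths sum to $2$ after the first line. Line~\ref{ln:round} is the dependent rounding of \cite{dt}, used as in \cite{bg}. Each iteration preserves the total width, preserves each $\theta_j$ in expectation, and makes at least one more law uniform. A two-step law is affine in $\theta$, so the average of the resulting $j$th law still has density $f_j$. It is therefore enough to show that, conditionally on the resulting laws, the output has these laws as marginals and has sum $1$.

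Let $m\le1$ be the width of $S$. The $\ell_j$ sum to $2-m\ge1$, so the index forming $J_2$ exists. By construction $L_1,L_2\le1\le L_1+L_2$. It follows that $m+L_3=2-L_1-L_2\le1$, so Lemma~\ref{lem:merge} applies. The law $S'$ has width $2-L_1-L_2$, so Lemmas~\ref{lem:three} and~\ref{lem:box} implement line~\ref{ln:outer}.

Since $T\sim S'$, the variable $1-T$ has the first marginal of $\mathcal M$, and this marginal has a density. Lemma~\ref{lem:box} thus implements line~\ref{ln:inner}. The result satisfies $Y_3\sim\Unif[0,L_3]$, $X_{j^*}\sim S$ and $Y_3+X_{j^*}=T$. Finally, $X_j\sim\Unif[0,\ell_j]$ for each $j\in J_i$, and
\[
\sum_jX_j=Y_1+Y_2+Y_3+X_{j^*}=Y_1+Y_2+T=1.
\]

\textit{Running time}: There are $n$ calls to \texttt{Split} and at most $n$ rounding steps. Grouping and writing the output take $O(n)$ time, and the other lines take $O(1)$ expected time.
\end{proof}

\section{Remarks \& Open Problems}\label{sec:remarks}

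Theorem~\ref{thm:main} describes all symmetric equilibria for equal budgets and positive values. It does not describe asymmetric equilibria, and these can exist when symmetric ones do not. For $k=3$ and $\vec v=(9,4,2)$, Corollary~\ref{cor:one} has $t=4/5$ and rules out a symmetric equilibrium. Yet the pure profile $(e_1,e_1,(0,\frac12,\frac12))$ is an equilibrium. The first two players earn $9/2$ each and can get at most $4$ from any other bid. The third earns $6$, would get $5$ from $e_1$, and cannot win any of battlefield $1$ otherwise. We do not know whether every equal-budget game has some Nash equilibrium. The values $(3,2,1)$ are a natural test case.

Our sampler is exact in a real-number model, and it takes $\vec p$ as input. With heavy battlefields, finding $\vec p$ means solving a convex program in fewer than $k$ variables. We have not analyzed the bit complexity of this program or of the sampler. Multiplayer Blotto with unequal budgets also remains open. Our uniqueness argument uses the symmetry between the players, so that case is likely to need other ideas.

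\begin{thebibliography}{99}\small
\bibitem{bg} M. Bichler and A. Ghosh. Efficient equilibrium computation in Colonel Blotto games. arXiv:2611.05221, 2026.
\bibitem{bg2} M. Bichler and A. Ghosh. The complexity of multiplayer Colonel Blotto games with player-specific values. arXiv:2609.30019, 2026.
\bibitem{bej} E. Boix-Adser\`a, B. L. Edelman and S. Jayanti. The multiplayer Colonel Blotto game. \emph{Games and Economic Behavior} 129:15--31, 2021. arXiv:2002.05240.
\bibitem{borel} \'E. Borel. La th\'eorie du jeu et les \'equations int\'egrales \`a noyau sym\'etrique. \emph{Comptes Rendus de l'Acad\'emie des Sciences} 173, 1921.
\bibitem{dm} P. Dasgupta and E. Maskin. The existence of equilibrium in discontinuous economic games, I: Theory. \emph{Review of Economic Studies} 53, 1986.
\bibitem{dt} J.-C. Deville and Y. Till\'e. Unequal probability sampling without replacement through a splitting method. \emph{Biometrika} 85, 1998.
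\bibitem{gross} O. Gross. The symmetric Blotto game. RAND research memorandum, 1950.
\bibitem{gw} O. Gross and R. Wagner. A continuous Colonel Blotto game. RAND RM-408, 1950.
\bibitem{hs} J. Hofbauer and W. H. Sandholm. Stable games and their dynamics. \emph{Journal of Economic Theory} 144, 2009.
\bibitem{hw} A. Hulko and M. Whitmeyer. A game of random variables. arXiv:1712.08716, 2017.
\bibitem{jayanti} S. Jayanti. Nash equilibria of the multiplayer Colonel Blotto game on arbitrary measure spaces. arXiv:2104.11298, 2021.
\bibitem{laslier} J.-F. Laslier. How two-party competition treats minorities. \emph{Review of Economic Design} 7, 2002.
\bibitem{liu} Y. Liu, B. Ni, W. Shen, Z. Wang and J. Zhang. Multiplayer General Lotto game. arXiv:2401.14613, 2024.
\bibitem{myerson} R. B. Myerson. Incentives to cultivate favored minorities under alternative electoral systems. \emph{American Political Science Review} 87, 1993.
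\bibitem{prg} V. Perchet, P. Rigollet and T. Le Gouic. An algorithmic solution to the Blotto game using multi-marginal couplings. arXiv:2202.07318, 2022.
\bibitem{pk} V. Pollatos and A. Kontogiannis. The complexity of computing Nash equilibria in Colonel Blotto games. arXiv:2610.05956, 2026.
\bibitem{roberson} B. Roberson. The Colonel Blotto game. \emph{Economic Theory} 29, 2006.
\bibitem{sw} M. Sion and P. Wolfe. On a game without a value. In \emph{Contributions to the Theory of Games III}, 1957.
\bibitem{ww} B. Wang and R. Wang. Joint mixability. \emph{Mathematics of Operations Research} 41, 2016.
\end{thebibliography}

\appendix
\section{\texttt{Split} correctness}\label{app:split}

We combine two classical facts. One is Khintchine's representation of a decreasing density as a mixture of uniform densities. The other is the decomposition of a distribution into two-point distributions with the same mean, familiar from Skorokhod embedding. The work is to sample both in constant expected time.

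\begin{proof}[Proof of Claim~\ref{claim:split}]
Let $f(x)\propto(\gamma+x)^{\alpha-1}$ on $(0,b]$. For $0<a\le b$, the quantile function of $f$ conditioned on $(0,a]$ is
\[
\phi_a(t)=\big((1-t)\gamma^\alpha+t(\gamma+a)^\alpha\big)^{k-1}-\gamma.
\]
The width $m=2\int_0^1\phi_b(t)\,dt$ has a closed form.

\textit{A mixture of uniforms}: Let $\nu$ have density $z|f'(z)|$ on $(0,b)$ and an atom of mass $bf(b)$ at $b$. Then $\int_{[x,b]}z^{-1}\nu(dz)=f(x)$. So $\nu$ is a probability measure, and $f$ is the density of the mixture of $\Unif[0,Z]$ over $Z\sim\nu$. In particular $\E Z=m$ and $0<m<b$.

The variable $Z$ is the length of the horizontal slice through a uniform point under the graph of $f$. Hence we can sample it as
\[
Z=\min\big\{b,\ (\gamma+X)\xi^{-1/(1-\alpha)}-\gamma\big\},\qquad X\sim f,\quad\xi\sim\Unif[0,1]\text{ independent}.
\]

\textit{The procedure}: Put $D=\E(Z-m)_+=\E(m-Z)_+>0$, and define the probability measures
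\[
\nu^+(dz)=\frac{(z-m)_+}{D}\nu(dz),\qquad\nu^-(dz)=\frac{(m-z)_+}{D}\nu(dz).
\]
\texttt{Split} draws $Z\sim\nu$. It then draws a partner from $\nu^+$ if $Z<m$, and from $\nu^-$ if $Z>m$. The event $Z=m$ has probability zero. Let $z<m<z'$ be the two numbers. \texttt{Split} returns $\Step(z,z',\theta)$ with $\theta=(m-z)/(z'-z)$, which has width $m$.

The pair has law $D^{-1}(z'-z)\,\nu(dz)\,\nu(dz')$ on $\{z<m<z'\}$. Multiplying by $1-\theta=(z'-m)/(z'-z)$ and integrating out $z'$ gives the restriction of $\nu$ to $(0,m)$. Multiplying by $\theta$ and integrating out $z$ gives its restriction to $(m,b]$. So the average of the returned law has density $f$.

\textit{Sampling $\nu^+$}: We have $|f'(z)|=(1-\alpha)f(z)/(\gamma+z)$, and $zf(z)$ is increasing. Therefore, for $m<z<b$,
\[
(z-m)z|f'(z)|\le zf(z)\le bf(b).
\]
Repeat the following trial until it accepts. With probability $1/2$, accept $b$. Otherwise draw $z\sim\Unif[m,b]$ and accept it with probability $(z-m)z|f'(z)|/(bf(b))$. The accepted part of one trial is the measure $(z-m)_+\nu(dz)/(2(b-m)bf(b))$, so the output has law $\nu^+$. Each trial accepts with probability at least $1/2$.

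\textit{Sampling $\nu^-$}: Its density on $(0,m)$ is proportional to $(m-z)r(z)f(z)$, where $r(z)=z/(\gamma+z)$ is nondecreasing. Propose $z=\phi_m(t)$ with $t\sim\Unif[0,1]$, and accept with probability $(1-z/m)\,r(z)/r(m)$. The output has law $\nu^-$.

The function $\phi_m$ is convex, with $\phi_m(0)=0$ and $\phi_m(1)=m$, so $1-z/m\ge1-t$. The function $r(\phi_m(t))=1-\gamma/(\gamma+\phi_m(t))$ is nonnegative and concave on $(0,1]$, because $1/(\gamma+\phi_m(t))$ is a negative power of a positive affine function. So $r(z)/r(m)\ge t$. Each trial therefore accepts with probability at least $\int_0^1t(1-t)\,dt=1/6$.
\end{proof}

\end{document}
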